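\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the open KPZ fluctuation exponents]{A short proof of the fluctuation exponents of the open KPZ equation in the maximal current phase}
\author{Claude}
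\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Contreras Hip, Das and Zitridis showed that the asymptotic variance of the open KPZ equation on $[0,L]$ with boundary parameters $u,v\ge0$ is of order $L^{-1/2}$. They deduced the order of the variance of the stationary height for $L\sim t^\alpha$, $\alpha\le\frac23$. We give a short proof of these results. It rests on an exact identity for the asymptotic variance, obtained by Gaussian integration by parts. The upper bound follows from the identity and the monotonicity of a drift. The lower bound follows from the same identity after a Cameron--Martin shift.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model and main results}
The open Kardar--Parisi--Zhang (KPZ) equation is the growth model of \cite{kpz} posed on an interval $[0,L]$:
\begin{equation}\label{kpz}
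\partial_t\cH=\tfrac12\partial_{xx}\cH+\tfrac12(\partial_x\cH)^2+\xi,\qquad \partial_x\cH(0,t)=u,\quad \partial_x\cH(L,t)=-v.
\end{equation}
Here $\xi$ is space-time white noise. By definition $\cH=\cH_L:=\log\cZ$, where $\cZ$ is the mild solution \cite{cs,par} of the stochastic heat equation (SHE)
\begin{equation}\label{she}
\partial_t\cZ=\tfrac12\partial_{xx}\cZ+\cZ\xi,\qquad \partial_x\cZ(0,t)=(u-\tfrac12)\cZ(0,t),\quad \partial_x\cZ(L,t)=-(v-\tfrac12)\cZ(L,t).
\end{equation}
There is a random function $\Lambda$, unique in law, such that the solution started from $\Lambda$ satisfies $\cH(\cdot,t)-\cH(0,t)\stackrel{d}{=}\Lambda$ for all $t\ge0$. We call this solution stationary, and we recall the law of $\Lambda$ in Section~\ref{sec:2.1}. With $\Lambda_1,\Lambda_2,\Lambda_3$ independent copies of $\Lambda$, the \emph{asymptotic variance} is
\begin{equation}\label{def:sigma}
\sigma_L^2:=\Ex\left[\frac{\int_0^Le^{\Lambda_1(x)+2\Lambda_2(x)+\Lambda_3(x)}dx}{\int_0^Le^{\Lambda_1(x)+\Lambda_2(x)}dx\int_0^Le^{\Lambda_2(x)+\Lambda_3(x)}dx}\right].
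\end{equation}

We reprove the two theorems of Contreras Hip, Das and Zitridis \cite{cdz} on the maximal current phase $u,v\ge0$. The first explains the name of $\sigma_L^2$.

\begin{theorem}\label{t.var}
Let $u,v\ge0$ and $t,L>0$. The stationary solution of \eqref{kpz} satisfies
\[
\Big|\sqrt{\Var(\cH_L(0,t))}-\sqrt t\,\sigma_L\Big|\le4\sqrt L.
\]
\end{theorem}

The second is the main result. It gives the order of $\sigma_L^2$ and hence the fluctuation exponents.

\begin{theorem}\label{t.main}
Let $u,v\ge0$. There is $C=C(u,v)$ such that
\[
C^{-1}L^{-1/2}\le\sigma_L^2\le CL^{-1/2}\qquad\text{for all }L\ge1.
\]
Moreover, the stationary solution satisfies the following bounds for all $t\ge1$.
\begin{enumerate}
\item[(a)] For $\lambda>0$ and $\alpha\in[0,\frac23)$ there is $C_1=C_1(u,v,\lambda,\alpha)$ such that
\[
C_1^{-1}t^{1-\alpha/2}\le\Var(\cH_{\lambda t^\alpha}(0,t))\le C_1t^{1-\alpha/2}.
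\]
\item[(b)] For $\lambda>0$ there is $C_2=C_2(u,v,\lambda)$ such that $\Var(\cH_{\lambda t^{2/3}}(0,t))\le C_2t^{2/3}$.
\item[(c)] There are $\delta,C_3>0$, depending only on $u,v$, such that $\Var(\cH_{\lambda t^{2/3}}(0,t))\ge C_3^{-1}t^{2/3}$ for all $\lambda\in(0,\delta)$.
\end{enumerate}
\end{theorem}

Beyond textbook probability, the proofs use three inputs: the basic solution theory of \eqref{she} (Appendix~\ref{app}), the formula for the law of $\Lambda$ (Theorem~\ref{t.stat}), and a general inequality of Harg\'e for log-concave perturbations of Gaussian measures (Theorem~\ref{t.harge}). No result of \cite{cdz} or \cite{dgk} is used.

\subsection{Context}

\subsubsection*{Periodic setting}
Brunet and Derrida \cite{bd} computed the large-time cumulants of the KPZ equation on a torus by the replica method. Dunlap, Gu and Komorowski \cite{dgk} proved the periodic versions of both theorems above. The three-copy formula for the asymptotic variance is due to them, and so is the decomposition of the height that we use in Section~\ref{sec:3}.

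\subsubsection*{Open setting}
The stationary measure was identified in \cite{ck,bld22,bkww,him}; proofs for all boundary parameters are in \cite{dgr,sy}. Barraquand and Le Doussal \cite{bld25} obtained formulas for all large-time cumulants by non-rigorous methods, and their second cumulant is of order $L^{-1/2}$ in this phase. The only earlier proof of Theorems~\ref{t.var} and~\ref{t.main} known to us is that of \cite{cdz}.

\subsubsection*{Related techniques}
Gaussian integration by parts has been used to study KPZ two-point functions and variances \cite{pim,gk}, and to prove the invariance of Brownian motion \cite{gq,bl}. Changing the drift of the stationary profile and paying for the change by the Cauchy--Schwarz inequality is a familiar route to lower bounds; see for instance \cite{bqs}. We have not found the variance identity of Lemma~\ref{l.id} in the literature.

\subsection{Proof ideas}

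\subsubsection{Key ideas in \cite{cdz}}
The expectation \eqref{def:sigma} is carried by the rare event that $\Lambda_1+\Lambda_2$ and $\Lambda_2+\Lambda_3$ peak at nearly the same place. Following \cite{dgk}, the proof in \cite{cdz} estimates this contribution directly. It compares the $\Lambda_i$ with Brownian bridges, using partition function estimates, diffusive limits and monotone couplings of Gibbsian line ensembles. It then studies planar bridges in a wedge by means of Bessel series, entropic repulsion and a multiscale decomposition with stopping times.

\subsubsection{Our proof}
We do not analyze the rare event, and none of these steps is needed. Let $\mu$ and $\nu$ be the probability densities proportional to $e^{\Lambda_1+\Lambda_2}$ and $e^{\Lambda_2+\Lambda_3}$, with distribution functions $F$ and $G$. Then $\sigma_L^2=\Ex\int_0^L\mu\nu$. Take first $u=v=0$, so that $\Lambda$ is a Brownian motion. Integration by parts gives
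\[
\frac{d}{dx}\Ex[\mu G+\nu F]=2\Ex[\mu\nu]+\frac{d}{dx}\Ex[FG(F+G-2)].
\]
Since $FG(F+G-2)$ vanishes at $0$ and at $L$, we get $\sigma_L^2=\Ex[\mu(L)]$. The product of two densities has been replaced by a single one.

For general $u,v\ge0$ the identity has one more term, which comes from the drift of $\Lambda$. This drift is nonincreasing in $x$ and is $O(L^{-1/2})$ in the bulk, and these two facts give the upper bound. For the lower bound we add to $\Lambda_2$ a tent whose slope $\theta$ is a large multiple of $L^{-1/2}$. The identity then has a positive term of order $\theta$ that dominates the others. Removing the tent costs only a constant factor.

For Theorem~\ref{t.var} we use It\^o's formula in place of the Clark--Ocone formula of \cite{dgk,cdz}. Stationarity then supplies all the integrability, so no negative moment bounds for the SHE are needed.

\subsection{Extensions to other phases}
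The proof of Lemma~\ref{l.id} does not use the signs of $u$ and $v$. If $u<0\le u+v$, then the drift \eqref{def:b} is at most $u$. Since $\Ex\int_0^L\mu G=\frac12$ by symmetry, \eqref{id2} with $\theta=0$ gives $\sigma_L^2\ge|u|$ for every $L$. Thus $\sigma_L^2$ does not decay in this part of the low density phase, as anticipated in \cite[Section 1.4]{cdz}.

\subsection*{Outline}
Section~\ref{sec:2} bounds the drift of the stationary measure. Section~\ref{sec:3} proves both theorems, given the bounds on $\sigma_L^2$. These bounds are proved in Sections~\ref{sec:4} and~\ref{sec:5}. Appendix~\ref{app} lists the standard facts about the SHE that we use.

Throughout, $u,v\ge0$. We write $\norm{\cdot}$ for the supremum norm on $[0,L]$ and $\norm{\cdot}_2$ for the $L^2$ norm of a random variable. Integrals without limits are over $[0,L]$, and $\langle f,g\rangle:=\int fg$.

\section{Diffusive properties of stationary measures}\label{sec:2}

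\subsection{The stationary measure and its drift}\label{sec:2.1}
Under $\Pr_\free$, let $\Lambda$ and $\Gamma$ be independent standard Brownian motions on $[0,L]$ started from $0$. Put $X:=\Lambda-\Gamma$ and $U:=\Lambda+\Gamma$, and define $\Pr$ by
\begin{equation}\label{def:w}
\frac{d\Pr}{d\Pr_\free}=\frac{w(X)}{\Ex_\free[w(X)]},\qquad w(X):=e^{-vX(L)}\Big(\int e^{-X}\Big)^{-(u+v)}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{dgr}; see also \cite{him,sy}}]\label{t.stat}
For every $L>0$, the law of $\Lambda$ under $\Pr$ is the stationary measure of \eqref{kpz}.
\end{theorem}

The weight depends only on $X$. Hence, under $\Pr$, the process $U$ is still a Brownian motion of variance $2$ per unit length, independent of $X$. For fixed $L$, $|\log w(X)|$ grows at most linearly in $\norm{X}$. So $\norm{\Lambda}$ and $\norm{\Gamma}$ have all exponential moments, which justifies the differentiations under the expectation below.

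Let $\phi_x(y):=\min(x,y)$ and
\begin{equation}\label{def:b}
b(x;X):=u-(u+v)\frac{\int_0^xe^{-X}}{\int_0^Le^{-X}}.
\end{equation}
Direct differentiation of \eqref{def:w} gives
\begin{equation}\label{dw}
\frac{d}{d\eta}\Big|_{\eta=0}\log w(X+\eta\phi_x)=\int_0^xb(y;X)\,dy,\qquad \frac{d}{dx}\log w(X+\phi_x)=b(x;X+\phi_x).
\end{equation}
Given $\Lambda$, the law of $\Gamma$ is Wiener measure reweighted by $w(\Lambda-\Gamma)$. Averaging against this law, we define the \emph{drift}
\[
\bar b(x):=\Ex[b(x;X)\mid\Lambda].
\]
Like $b$, it is continuous and nonincreasing in $x$, with values in $[-v,u]$. Gaussian integration by parts in $\Gamma$ and the first identity in \eqref{dw} give
\begin{equation}\label{bint}
\int_0^x\bar b=-\Ex[\Gamma(x)\mid\Lambda].
\end{equation}
In particular $m(x):=\Ex[X(x)]=-2\Ex[\Gamma(x)]=2\int_0^x\Ex[\bar b]$ is concave and $C^1$, with $m(0)=0$ and $m'\le2u$.

The goal of this section is the following bound.

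\begin{proposition}\label{p.drift}
There is $C=C(u,v)$ such that for all $L>0$,
\[
\Ex\Big[\sup_{x\in[L/4,3L/4]}|\bar b(x)|\Big]\le CL^{-1/2}.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{p.drift}}
In view of \eqref{bint}, we need to show that $\Gamma$ is $O(\sqrt L)$. We treat its fluctuations first and its mean second.

\begin{theorem}[Harg\'e \cite{har}]\label{t.harge}
Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $V$ be a random vector whose law has a log-concave density with respect to $\gamma$. Then $\Ex[\Psi(V-\Ex V)]\le\int_{\R^n}\Psi\,d\gamma$ for every convex $\Psi:\R^n\to[0,\infty)$.
\end{theorem}

\begin{lemma}\label{l.fluct}
Let $L>0$ and let $k$ be a function of bounded variation on $[0,L]$. Then
\[
\Ex\norm{\Lambda-\Ex\Lambda}^2\le4L,\quad \Ex\norm{\Gamma-\Ex\Gamma}^2\le4L,\quad \Ex\norm{X-m}^2\le8L,\quad \Var\Big(\int k\,dX\Big)\le2\int k^2.
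\]
\end{lemma}

\begin{proof}
By H\"older's inequality, $w$ is log-concave. Let $\Psi\ge0$ be a continuous convex functional on $C[0,L]^2$ of at most quadratic growth. Replace $\Lambda$ and $\Gamma$, in both $w$ and $\Psi$, by their linear interpolations with mesh $L/n$. Under $\Pr_\free$ these are linear images of a standard Gaussian vector, so Theorem~\ref{t.harge} applies. Letting $n\to\infty$, dominated convergence yields
\[
\Ex[\Psi(\Lambda-\Ex\Lambda,\Gamma-\Ex\Gamma)]\le\Ex_\free[\Psi(\Lambda,\Gamma)].
\]
The four bounds now follow from Doob's inequality and the It\^o isometry under $\Pr_\free$.
\end{proof}

\begin{lemma}\label{l.mean}
There is $K=K(u,v)$ such that $\norm{m}\le K\sqrt L$ for all $L\ge1$.
\end{lemma}

\begin{proof}
If $m$ were too high, then lowering $X$ would gain Gaussian weight and cost little in $w$. To make this precise, choose $K\ge36$ with $(1+32e^{2u}K^{-2})^{u+v}\le2$, and suppose that $M:=\max m\ge K\sqrt L$. Set
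\[
h:=(m-M/2)_+,\qquad a^2:=\frac12\int(h')^2,\qquad\zeta:=\frac12\int h'\,dX.
\]
Since $h$ rises from $h(0)=0$ to $M/2$, we have $a^2\ge M^2/(8L)\ge K^2/8$. Also $h'$ equals $m'$ on an interval and vanishes elsewhere. So $\Ex\zeta=a^2$, and $\Var\zeta\le a^2$ by Lemma~\ref{l.fluct}. The Cameron--Martin formula under $\Pr_\free$ gives
\begin{equation}\label{cm}
\Ex\Big[\frac{w(X-h)}{w(X)}\,e^{\zeta-a^2/2}\Big]=1.
\end{equation}

Let $\mathsf A:=\{\norm{X-m}\le M/8,\ \zeta\ge3a^2/4\}$. By Chebyshev's inequality,
\[
\Pr(\mathsf A^c)\le\frac{512L}{M^2}+\frac{16}{a^2}\le\frac{640}{K^2}\le\frac12.
\]
On $\mathsf A$ we have $X-h\ge3M/8$ wherever $h>0$, and $X\le2u+M/8$ on $[0,1]$. Hence
\[
\frac{\int e^{-(X-h)}}{\int e^{-X}}\le1+\frac{Le^{-3M/8}}{e^{-2u-M/8}}\le1+\frac{32e^{2u}}{K^2},
\]
where we used $e^{M/4}\ge M^2/32$. As $vh(L)\ge0$, it follows that $w(X-h)\ge\frac12w(X)$ on $\mathsf A$. Then \eqref{cm} gives $1\ge\frac14e^{a^2/4}\ge\frac14e^{K^2/32}$, which is false. So $\max m\le K\sqrt L$.

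By \eqref{def:w}, the reversed path $X(L-\cdot)-X(L)$ has the law of $X$ with $u$ and $v$ exchanged. After increasing $K$, we therefore also have $-m(L)\le K\sqrt L$. By concavity, $m\ge\min(0,m(L))\ge-K\sqrt L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.drift}]
For $L\le1$ use $|\bar b|\le u+v$. Let $L\ge1$. Since $\bar b$ is nonincreasing,
\[
\frac4L\int_{3L/4}^L\bar b\le\bar b(x)\le\frac4L\int_0^{L/4}\bar b\qquad\text{for }x\in[L/4,3L/4].
\]
By \eqref{bint}, the supremum in question is at most $\frac8L\Ex[\norm{\Gamma}\mid\Lambda]$. Lemmas~\ref{l.fluct} and~\ref{l.mean} give $\Ex\norm{\Gamma}\le(2+K/2)\sqrt L$.
\end{proof}

\section{Proof of Theorems \ref{t.var} and \ref{t.main}}\label{sec:3}

Let $\cH=\log\cZ$ be the stationary solution. Write $\cZ_t:=\cZ(\cdot,t)$, $\cH_t:=\cH(\cdot,t)$ and $\bH_t:=\cH_t-\cH(0,t)$; in this section the subscript is time, and we suppress $L$. Let $\cF_t$ be generated by the initial data and the noise up to time $t$. As in \cite{dgk,cdz}, we test the solution against an independent stationary profile. For $h\in C[0,L]$ set
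\[
Y(h):=\Ex\log\int e^{h+\Lambda},\qquad\text{and let}\qquad I(t):=Y(\cH_t)-Y(\cH_0).
\]

\begin{proposition}\label{p.lead}
For all $t>0$, the variables $\cH(0,t)$ and $I(t)$ are square integrable, and $\Var(I(t))=t\sigma_L^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.var}]
We have $\cH(0,0)=0$, and $Y(h+c)=Y(h)+c$ for constants $c$. Therefore
\begin{equation}\label{decom}
\cH(0,t)=I(t)+Y(\bH_0)-Y(\bH_t).
\end{equation}
Both $\bH_0$ and $\bH_t$ have the law of $\Lambda$. Since $Y$ is $1$-Lipschitz for $\norm{\cdot}$, Lemma~\ref{l.fluct} gives
\[
\Var(Y(\Lambda))\le\Ex\big[(Y(\Lambda)-Y(\Ex\Lambda))^2\big]\le4L.
\]
The theorem follows from Proposition~\ref{p.lead} and the triangle inequality for standard deviations.
\end{proof}

\subsection{Proof of Proposition \ref{p.lead}}
There are three steps. In this subsection constants may depend on $L$.

\medskip
\noindent\textbf{Step 1: It\^o's formula.}
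Let $P_r$ be the Robin heat semigroup of Appendix~\ref{app}. Fix $t\le T$ and a continuous $f>0$. By \eqref{mild} and the stochastic Fubini theorem,
\[
\langle\cZ_s,P_{t-s}f\rangle=\langle\cZ_0,P_tf\rangle+\int_0^s\!\!\int\cZ(y,r)P_{t-r}f(y)\,\xi(dy,dr),\qquad s\le t.
\]
This is a positive continuous martingale in $s$, so It\^o's formula gives
\begin{equation}\label{ito}
\log\langle\cZ_t,f\rangle=\log\langle\cZ_0,P_tf\rangle+\int_0^t\!\!\int\rho_s(y)\,\xi(dy,ds)-\frac12\int_0^t\!\!\int\rho_s(y)^2\,dy\,ds,
\end{equation}
where
\begin{equation}\label{rho}
\rho_s:=\frac{e^{\bH_s}P_{t-s}f}{\langle e^{\bH_s},P_{t-s}f\rangle}\le C_T\exp\big(2\norm{\bH_s}+2\norm{\log f}\big)
\end{equation}
by \eqref{heat}. Since $\bH_s\stackrel d=\Lambda$, every moment of this bound is finite and independent of $s$. Taking $f=1$ shows that $\log\langle\cZ_t,1\rangle$ is square integrable. It differs from $\cH(0,t)$ by at most $|\log L|+\norm{\bH_t}$. So $\cH(0,t)$ is square integrable, and by \eqref{decom} so is $I(t)$.

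\medskip
\noindent\textbf{Step 2: The variance is additive.}
Let $\cZ^f$ denote the solution started from $f$, and let $\Lambda$ be independent of the noise. For deterministic $h$, the symmetry \eqref{swap} and stationarity give
\[
\Ex\big[Y(\log\cZ_t^{e^h})\big]=\Ex\log\langle\cZ_t^{e^h},e^\Lambda\rangle=\Ex\log\langle\cZ_t^{e^\Lambda},e^h\rangle=\Ex[\cH(0,t)]+Y(h).
\]
By the Markov property,
\begin{equation}\label{mart}
\Ex[I(s+t)-I(s)\mid\cF_s]=\Ex[\cH(0,t)].
\end{equation}
The right side is deterministic, so the increments of $I$ are uncorrelated. They are also stationary, because $I(s+t)-I(s)$ is a fixed function of $\bH_s$ and the noise after time $s$. Thus $\Var(I(t))=n\Var(I(t/n))$ for all $n\ge1$. It remains to show that $\Var(I(\tau))/\tau\to\sigma_L^2$ as $\tau\downarrow0$.

\medskip
\noindent\textbf{Step 3: Small times.}
In \eqref{ito} take $t=\tau\le1$ and $f=e^{\Lambda_1}$, with $\Lambda_1$ an independent copy of $\Lambda$. Apply the expectation $\Ex_1$ over $\Lambda_1$, which commutes with the integrals by \eqref{rho}. We get
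\[
I(\tau)=R_0+S-R_1,\qquad S:=\int_0^\tau\!\!\int\Ex_1[\rho_s(y)]\,\xi(dy,ds),
\]
where $R_0$ is $\cF_0$-measurable and $\norm{R_1}_2\le C\tau$. Subtract the conditional expectation given $\cF_0$. By \eqref{mart}, this leaves $I(\tau)-\Ex[I(\tau)]=S-(R_1-\Ex[R_1\mid\cF_0])$. Hence $\sqrt{\Var(I(\tau))}=\norm{S}_2+O(\tau)$. The It\^o isometry and stationarity give
\[
\frac{\norm{S}_2^2}{\tau}=\frac1\tau\int_0^\tau\Ex\int\bigg(\Ex_1\bigg[\frac{e^{\Lambda_2(y)}(P_re^{\Lambda_1})(y)}{\langle e^{\Lambda_2},P_re^{\Lambda_1}\rangle}\bigg]\bigg)^2dy\,dr.
\]
By dominated convergence, the integrand in $r$ tends to its value at $r=0$. Writing the square with a third copy $\Lambda_3$ shows that this value is \eqref{def:sigma}. \qed

\subsection{Proof of Theorem \ref{t.main}}
The next two propositions are proved in Sections~\ref{sec:4} and~\ref{sec:5}.

\begin{proposition}\label{p.up}
There is $C=C(u,v)$ such that $\sigma_L^2\le C\max(L^{-1/2},L^{-1})$ for all $L>0$.
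\end{proposition}

\begin{proposition}\label{p.low}
There is $c=c(u,v)>0$ such that $\sigma_L^2\ge cL^{-1/2}$ for all $L>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.main}]
The two propositions contain the first claim. Let $L=\lambda t^\alpha$ with $0\le\alpha\le\frac23$ and $t\ge1$. Then $L\ge\lambda$ and $\alpha\le1-\frac\alpha2$. So Theorem~\ref{t.var} and Proposition~\ref{p.up} give
\[
\Var(\cH(0,t))\le2t\sigma_L^2+32L\le C(u,v,\lambda)\,t^{1-\alpha/2}.
\]
This proves (b) and the upper bound in (a). Theorem~\ref{t.var} and Proposition~\ref{p.low} give
\[
\Var(\cH(0,t))\ge\tfrac14ctL^{-1/2}=\tfrac14c\lambda^{-1/2}t^{1-\alpha/2}\qquad\text{whenever }64L^{3/2}\le ct.
\]
For $\alpha=\frac23$ the condition holds if $\lambda<\delta:=(c/64)^{2/3}$, which proves (c). For $\alpha<\frac23$ it holds for all $t\ge t_0(u,v,\lambda,\alpha)$.

For $1\le t\le t_0$ it is enough to know that $\Var(\cH(0,t))\ge t/L$. Let $\Xi:=\xi([0,L]\times[0,t])$, which has variance $tL$. By \eqref{shift} and the Cameron--Martin formula,
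\[
\Ex\big[\cH(0,t)e^{\eta\Xi-\eta^2tL/2}\big]=\Ex[\cH(0,t)]+\eta t.
\]
Differentiating at $\eta=0$ gives $\Cov(\cH(0,t),\Xi)=t$, and the Cauchy--Schwarz inequality gives the required bound.
\end{proof}

\section{Upper bound for the asymptotic variance}\label{sec:4}

We work with an extra parameter $\theta\ge0$. The upper bound needs only $\theta=0$; the general case has the same proof and is used in Section~\ref{sec:5}.

Let $(\Lambda_i,\Gamma_i)$, $i=1,2,3$, be independent pairs with law \eqref{def:w}, and define $X_i,U_i,\bar b_i$ as in Section~\ref{sec:2.1}. Let $g(x):=\theta\min(x,L-x)$ and
\[
\mu:=\frac{e^{\Lambda_1+\Lambda_2+g}}{\int e^{\Lambda_1+\Lambda_2+g}},\qquad \nu:=\frac{e^{\Lambda_2+\Lambda_3+g}}{\int e^{\Lambda_2+\Lambda_3+g}},\qquad F(x):=\int_0^x\mu,\qquad G(x):=\int_0^x\nu.
\]
Exchanging $\Lambda_1$ and $\Lambda_3$ shows that $(\mu,\nu)\stackrel d=(\nu,\mu)$. Set
\[
\Sigma(\theta):=\Ex\int\mu\nu,\qquad J(x):=\Ex\big[\mu(x)+F(x)(1-F(x))\big],\qquad\beta:=\bar b_1+\bar b_2.
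\]
Then $\Sigma(0)=\sigma_L^2$, the function $J$ is nonnegative, and $\beta$ is nonincreasing.

\subsection{An identity for the variance}

\begin{lemma}\label{l.id}
For all $\theta\ge0$ and $0\le y\le z\le L$,
\begin{align}
J(z)-J(y)&=\Ex\int_y^z\mu\,(\beta+g'),\label{id1}\\
\Sigma(\theta)&=J(L)-\Ex\int\mu G\,(\beta+g').\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Phi_x$ be either $1$ or $G(x)$. Put $A:=\int e^{\Lambda_1+\Lambda_2+g}$, and let $W:=\prod_{i=1}^3\big(w(X_i)/\Ex_\free[w(X)]\big)$ be the density of the three pairs with respect to six independent Brownian motions. Let $T_x$ be the map that adds $\phi_x=\min(x,\cdot)$ to $\Lambda_1$ and to $\Lambda_2$ and fixes the other four paths. The Cameron--Martin formula gives
\begin{equation}\label{tilt}
\Ex[\mu(x)\Phi_x]=\Ex_\free\Big[e^{\Lambda_1(x)+\Lambda_2(x)+g(x)}\,\frac{W\Phi_x}{A}\Big]=e^{x+g(x)}\,\Ex_\free\Big[\frac{W\Phi_x}{A}\circ T_x\Big].
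\end{equation}
The last integrand is continuously differentiable in $x$. Indeed, \eqref{dw} and $\partial_x\phi_x(y)=\mathbf 1_{y>x}$ give
\begin{align*}
\partial_x\log(W\circ T_x)&=\big(b(x;X_1)+b(x;X_2)\big)\circ T_x,\\
\partial_x\log(A\circ T_x)&=2\big(1-F(x)\big)\circ T_x,\\
\partial_x\big(G(x)\circ T_x\big)&=\big(\nu(x)-G(x)(1-G(x))\big)\circ T_x.
\end{align*}
For the third line, note that the numerator of $G(x)\circ T_x$ is $\int_0^xe^{\Lambda_2(y)+\Lambda_3(y)+g(y)+y}dy$, which depends on $x$ only through its upper limit.

The integrand and its derivative are bounded by $C\exp(C\sum_i(\norm{\Lambda_i}+\norm{\Gamma_i}))$, with $C$ independent of $x$. So we may differentiate \eqref{tilt} at $x\ne L/2$ and then undo the shift. Conditioning on $(\Lambda_1,\Lambda_2,\Lambda_3)$ replaces $b(x;X_1)+b(x;X_2)$ by $\beta(x)$. With all functions evaluated at $x$, the two choices of $\Phi_x$ give
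\begin{align}
\frac d{dx}\Ex[\mu]&=\Ex[\mu(2F-1)]+\Ex[\mu(\beta+g')],\label{d1}\\
\frac d{dx}\Ex[\mu G]&=\Ex[\mu\nu]+\Ex[\mu G(2F+G-2)]+\Ex[\mu G(\beta+g')].\label{d2}
\end{align}
Since $(F(1-F))'=-\mu(2F-1)$, integrating \eqref{d1} gives \eqref{id1}.

Now integrate \eqref{d2} over $[0,L]$. The left side gives $\Ex[\mu(L)]=J(L)$. By the symmetry between $\mu$ and $\nu$, the middle term on the right contributes
\[
\frac12\Ex\int\big[\mu G(2F+G-2)+\nu F(2G+F-2)\big]=\frac12\Ex\int\big[FG(F+G-2)\big]'=0.
\]
This proves \eqref{id2}.
\end{proof}

\subsection{Proof of Proposition \ref{p.up}}
The next lemma bounds all terms in Lemma~\ref{l.id} that we will treat as errors. It is important that the bound does not depend on $\theta$.

\begin{lemma}\label{l.err}
There is $C_0=C_0(u,v)>0$ such that for all $L>0$ and $\theta\ge0$,
\[
J(0)+J(L)+\Ex\int\mu|\beta|\le\e:=C_0\max(L^{-1/2},L^{-1}).
\]
\end{lemma}

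\begin{proof}
\textbf{Step 1: The integral of $J$.} Recall that $\Lambda_1=\frac12(U_1+X_1)$, where $U_1$ is a Brownian motion of variance $2$ independent of $(X_1,\Lambda_2)$. Thus $\Cov(U_1(x),\frac12U_1(y))=\min(x,y)$, and Gaussian integration by parts in $U_1$ gives
\[
\Ex[U_1(x)\mu(x)]=\Ex\Big[\mu(x)\Big(x-\int\min(x,y)\mu(y)\,dy\Big)\Big]=\Ex\int(x-y)_+\,\mu(x)\mu(y)\,dy.
\]
Integrate over $x$ and use $(x-y)_+=\int\mathbf 1_{y<z<x}\,dz$. This yields
\[
\Ex\int F(1-F)=\Ex\int U_1\mu\le\Ex[\max U_1]\le2\sqrt L,\qquad\text{so}\qquad\int J\le1+2\sqrt L.
\]

\noindent\textbf{Step 2: Monotonicity.} Let $\beta_*:=\sup_{[L/4,3L/4]}|\beta|$ and fix $z\in[L/4,L/2)$. Since $\beta$ is nonincreasing, we have $\beta\ge-\beta_*$ on $[0,z]$, where also $g'\ge0$. Likewise $\beta\le\beta_*$ and $g'\le0$ on $[L-z,L]$. Hence
\[
|\beta|\le2\beta_*+(\beta+g')\mathbf 1_{[0,z]}-(\beta+g')\mathbf 1_{[L-z,L]}.
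\]
Multiply by $\mu$, integrate, and apply \eqref{id1} to get
\[
J(0)+J(L)+\Ex\int\mu|\beta|\le2\Ex[\beta_*]+J(z)+J(L-z).
\]
By Step 1, the average of the right side over $z$ is at most $2\Ex[\beta_*]+\frac4L(1+2\sqrt L)$. Proposition~\ref{p.drift} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.up}]
Take $\theta=0$ in \eqref{id2}. As $0\le G\le1$, Lemma~\ref{l.err} gives $\sigma_L^2\le\e$.
\end{proof}

\section{Lower bound for the asymptotic variance}\label{sec:5}

We keep the notation of Section~\ref{sec:4}. We first show that $\Sigma(\theta)$ is of order $\theta$ once $\theta$ is a large multiple of $\e$, and then compare $\Sigma(\theta)$ with $\Sigma(0)$.

\begin{lemma}\label{l.tent}
For all $\theta\ge0$ we have $\frac18\theta-2\e\le\Sigma(\theta)\le\frac12\theta+\e$.
\end{lemma}

\begin{proof}
Let $p:=\Ex[F(L/2)]$ and $q:=\Ex[F(L/2)G(L/2)]$. By the symmetry between $\mu$ and $\nu$,
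\[
\Ex\int\mu Gg'=\frac12\Ex\int(FG)'g'=\theta\big(q-\tfrac12\big).
\]
Also $\Ex\int\mu g'=\theta(2p-1)$. So \eqref{id2}, \eqref{id1} on $[0,L]$, and Lemma~\ref{l.err} give
\begin{equation}\label{pq}
\big|\Sigma(\theta)-\theta(\tfrac12-q)\big|\le\e,\qquad\theta|2p-1|\le\e.
\end{equation}
The upper bound follows because $q\ge0$.

For the lower bound we use Hoeffding's projection argument \cite{hoe}. The variable $F(L/2)$ takes values in $[0,1]$ and is a symmetric function of $\Lambda_1$ and $\Lambda_2$. Write $\Ex[F(L/2)\mid\Lambda_i]=p+f(\Lambda_i)$ for $i=1,2$. The variables $f(\Lambda_1)$ and $f(\Lambda_2)$ are the projections of $F(L/2)-p$ onto two orthogonal subspaces of $L^2$. Therefore
\[
2\Ex[f(\Lambda_2)^2]\le\Var(F(L/2))\le p(1-p).
\]
Given $\Lambda_2$, the variables $F(L/2)$ and $G(L/2)$ are independent and identically distributed. Hence
\[
q=p^2+\Ex[f(\Lambda_2)^2]\le\tfrac12p(1+p)\le\tfrac38+\tfrac34|2p-1|.
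\]
Inserting this in \eqref{pq} gives $\Sigma(\theta)\ge\frac18\theta-\frac34\e-\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.low}]
Let $\mu_0,\nu_0$ be the densities for $\theta=0$, and let $Q:=\int\mu_0\nu_0\ge0$. The function $\Ex[\mu_0\mid\Lambda_2]$ is a probability density on $[0,L]$, so
\[
\sigma_L^2=\Ex\int\big(\Ex[\mu_0\mid\Lambda_2]\big)^2\ge L^{-1}.
\]
This settles the case $L\le1$.

Let $L\ge1$, so that $\e=C_0L^{-1/2}$. Adding $2g$ to $U_2$, with $X_2$ fixed, adds $g$ to $\Lambda_2$. By the Cameron--Martin formula for $U_2$,
\[
\Sigma(\theta)=e^{-\theta^2L}\,\Ex\big[Qe^{\theta N}\big],\qquad N:=2U_2(L/2)-U_2(L).
\]
The Cauchy--Schwarz inequality $\Ex[Qe^{\theta N}]^2\le\Ex[Q]\,\Ex[Qe^{2\theta N}]$ then reads
\[
\Sigma(\theta)^2\le e^{2\theta^2L}\,\Sigma(0)\,\Sigma(2\theta).
\]
Take $\theta=24\e$. Then $\theta^2L=576C_0^2$, and Lemma~\ref{l.tent} gives $\Sigma(\theta)\ge\e$ and $\Sigma(2\theta)\le25\e$. We conclude that
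\[
\sigma_L^2=\Sigma(0)\ge\tfrac1{25}\,C_0\,e^{-1152C_0^2}\,L^{-1/2}.\qedhere
\]
\end{proof}

\appendix

\section{Standard facts on the open SHE}\label{app}

Let $P_r$ be the semigroup of $\frac12\partial_{xx}$ on $[0,L]$ with the boundary conditions in \eqref{she}. Its kernel $P_r(x,y)$ is nonnegative and symmetric. For continuous $f$ we have $P_rf\to f$ pointwise as $r\downarrow0$. For each $T$ there is $C=C(T,L,u,v)$ such that
\begin{equation}\label{heat}
C^{-1}\le P_r1\le C\qquad\text{for }0\le r\le T.
\end{equation}
Indeed, the principal eigenfunction is continuous and strictly positive on $[0,L]$, so the constant function $1$ lies between two positive multiples of it.

Let $\cZ_0$ be continuous, positive and independent of $\xi$, with $\sup_x\Ex[\cZ_0(x)^2]<\infty$. By \cite[Proposition 2.7]{cs} and \cite[Proposition 4.2]{par}, the equation
\begin{equation}\label{mild}
\cZ(x,t)=P_t\cZ_0(x)+\int_0^t\!\!\int P_{t-s}(x,y)\cZ(y,s)\,\xi(dy,ds)
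\end{equation}
has a unique adapted solution with locally bounded second moments, and this solution is almost surely positive. We use its continuous version. Uniqueness implies linearity in $\cZ_0$ and the Markov property.

Iterating \eqref{mild} gives the Wiener chaos expansion. For deterministic positive continuous $f_1,f_2$, the $n$th term of $\langle\cZ_t^{f_1},f_2\rangle$ has kernel
\[
P_{s_1}f_1(y_1)\prod_{i=1}^{n-1}P_{s_{i+1}-s_i}(y_i,y_{i+1})\;P_{t-s_n}f_2(y_n),\qquad0<s_1<\dots<s_n<t.
\]
The reflection $s\mapsto t-s$ preserves the law of $\xi$ and exchanges $f_1$ with $f_2$ in these kernels. Hence
\begin{equation}\label{swap}
\langle\cZ_t^{f_1},f_2\rangle\stackrel d=\langle\cZ_t^{f_2},f_1\rangle.
\end{equation}
Finally, replace $\xi$ by $\xi+\eta$ in the expansion, with $\eta$ a constant. By the semigroup property, inserting $k$ factors of $\eta$ into a given term in all possible ways multiplies that term by $(\eta t)^k/k!$. So, as a functional of the noise,
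\begin{equation}\label{shift}
\cZ_t[\xi+\eta]=e^{\eta t}\cZ_t[\xi].
\end{equation}

\begin{thebibliography}{BKWW23}

\bibitem[BQS11]{bqs} M.~Bal\'azs, J.~Quastel and T.~Sepp\"al\"ainen. Fluctuation exponent of the KPZ/stochastic Burgers equation. \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem[BLD22]{bld22} G.~Barraquand and P.~Le Doussal. Steady state of the KPZ equation on an interval and Liouville quantum mechanics. \emph{Europhys. Lett.} 137 (2022).

\bibitem[BLD25]{bld25} G.~Barraquand and P.~Le Doussal. Large time cumulants of the KPZ equation on an interval. arXiv:2504.18292.

\bibitem[Bon26]{bl} J.~Bona-Landry. Invariant measures for the open KPZ equation: the Gaussian case. arXiv:2604.23462.

\bibitem[BD00]{bd} \'E.~Brunet and B.~Derrida. Probability distribution of the free energy of a directed polymer in a random medium. \emph{Phys. Rev. E} 61 (2000).

\bibitem[BKWW23]{bkww} W.~Bryc, A.~Kuznetsov, Y.~Wang and J.~Weso{\l}owski. Markov processes related to the stationary measure for the open KPZ equation. \emph{Probab. Theory Related Fields} 185 (2023).

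\bibitem[CDZ25]{cdz} A.~A.~Contreras Hip, S.~Das and A.~Zitridis. Fluctuation exponents of the open KPZ equation in the maximal current phase. arXiv:2508.11094.

\bibitem[CK24]{ck} I.~Corwin and A.~Knizel. Stationary measure for the open KPZ equation. \emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem[CS18]{cs} I.~Corwin and H.~Shen. Open ASEP in the weakly asymmetric regime. \emph{Comm. Pure Appl. Math.} 71 (2018).

\bibitem[DGK23]{dgk} A.~Dunlap, Y.~Gu and T.~Komorowski. Fluctuation exponents of the KPZ equation on a large torus. \emph{Comm. Pure Appl. Math.} 76 (2023).

\bibitem[DGR25]{dgr} A.~Dunlap, Y.~Gu and T.~Rosati. Invariant measures for the open KPZ equation: an analytic perspective. arXiv:2512.03328.

\bibitem[GK22]{gk} Y.~Gu and T.~Komorowski. Another look at the Bal\'azs--Quastel--Sepp\"al\"ainen theorem. arXiv:2203.03733.

\bibitem[GQ24]{gq} Y.~Gu and J.~Quastel. Integration by parts and invariant measure for KPZ. arXiv:2409.08465.

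\bibitem[Har04]{har} G.~Harg\'e. A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. \emph{Probab. Theory Related Fields} 130 (2004), 415--440.

\bibitem[Him24]{him} Z.~Himwich. Stationary measure of the open KPZ equation through the Enaud--Derrida representation. Preprint, 2024.

\bibitem[Hoe48]{hoe} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948).

\bibitem[KPZ86]{kpz} M.~Kardar, G.~Parisi and Y.-C.~Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56 (1986).

\bibitem[Par19]{par} S.~Parekh. The KPZ limit of ASEP with boundary. \emph{Comm. Math. Phys.} 365 (2019).

\bibitem[Pim20]{pim} L.~P.~R.~Pimentel. Integration by parts and the KPZ two-point function. arXiv:2007.07726.

\bibitem[SY26]{sy} D.~Schmid and Z.~Yang. Stationary measures of the open KPZ equation: a short proof. arXiv:2610.37618.

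\end{thebibliography}

\end{document}
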